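\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ep}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sq}{/\!\!/}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
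\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Homotopy moment maps and affine root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A closed 3-form with a nondegenerate homotopy moment map can take the place of the dual of a Lie algebra: it is the target of a theory of Hamiltonian spaces, with its own reduction theorem. We classify such targets. More generally, we prove that simply connected proper quasi-symplectic groupoids with convex orbit space correspond bijectively, up to Morita equivalence, to convex sets with facets labelled by roots. The compact ones are classified by an affine Dynkin diagram, a level and a lattice, and all of them come from twisted conjugation in a compact Lie group. For compact groups acting on closed manifolds, this shows that up to coverings there are no moment map theories besides the classical and the group-valued ones. Among groupoids there are many others, including one for every generalized Cartan matrix.
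\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Callies, Fr\'egier, Rogers and Zambon \cite{CFRZ} introduced homotopy moment maps in order to study Lie group actions which preserve a closed form of arbitrary degree. Their stated long-term aim is to connect these maps with quantization and representation theory. One of their examples points in this direction. A compact group acting on itself by conjugation preserves the Cartan 3-form, and the resulting homotopy moment map contains the 2-forms which make the conjugacy classes into quasi-Hamiltonian spaces. They ask how homotopy moment maps, equivariant gerbes and quasi-Hamiltonian spaces are related in general \cite[Sec.\ 13]{CFRZ}.

In this paper we determine all the homotopy moment maps on closed manifolds that behave as this example does. The answer is that the example is essentially the only one, provided conjugation may be twisted by an automorphism. This follows from a general classification theorem, in the spirit of Delzant's, for the possible targets of a moment map.

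\subsection{Symplectic geometry}
The moment map of a Hamiltonian $G$-manifold takes values in $\g^*$. If $G$ is compact and connected, then $\g^*/G$ is a Weyl chamber, and its integral points label the irreducible representations of $G$.

Alekseev, Malkin and Meinrenken \cite{AMM} found a second theory, in which the moment map takes values in $G$. It also has symplectic quotients and a convexity theorem. For $G$ simply connected the chamber is replaced by an alcove, and the representations of $G$ by those of its loop group. A variant uses conjugation twisted by an automorphism \cite{BY,Mein,Knop2}. It is natural to wonder whether further theories are waiting to be found.

\subsection{Closed 3-forms as targets}
What $\g^*$ and $G$ have in common is an invariant closed 3-form $\omega$ (zero in the first case) and a homotopy moment map. On any $G$-manifold $X$ with such data, the first component of the moment map pairs the isotropy algebra at a point with the normal space to the orbit. When this pairing is perfect, we call the moment map nondegenerate.

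Nondegeneracy says that the action groupoid is quasi-symplectic \cite{BCWZ,Xu}. Following a proposal of Weinstein \cite{Wein}, Xu showed that every quasi-symplectic groupoid has a theory of Hamiltonian spaces and a Marsden--Weinstein theorem, and that Morita equivalent groupoids have equivalent theories. Classifying moment map theories therefore means classifying these groupoids up to Morita equivalence. We call a Morita class of proper ones a moment stack.

\subsection{Summary of results}
Conventions are fixed in Sec.\ \ref{sec:prelim}. In Sec.\ \ref{sec:nondeg} we define moment stacks and recall their local structure.

\subsubsection*{Classification}
In Sec.\ \ref{sec:root} we attach to a simply connected moment stack a map from its orbit space to a vector space. If this map is an embedding with convex image, which is automatic in the compact case, then each facet of the image carries a root and a coroot. We call such a labelled convex set a root polyhedron. Our first main result, Thm.\ \ref{thm:class}, says that every root polyhedron comes from exactly one moment stack.

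\subsubsection*{Examples}
In Sec.\ \ref{sec:ex} we compute the root polyhedra of the known theories. We also obtain a moment stack from every generalized Cartan matrix. Outside finite type it cannot be presented by a compact group action.

\subsubsection*{The compact case}
Our second main result is Thm.\ \ref{thm:compact}. Compact simply connected moment stacks are classified by affine Dynkin diagrams, together with a level and a lattice, and each of them is a twisted conjugation action. For a compact group acting on an arbitrary closed manifold, the universal cover is built from such an action and a coadjoint action.

It follows that, over a closed simply connected target, Hamiltonian spaces are always twisted quasi-Hamiltonian spaces (Cor.\ \ref{cor:qham}). If the group is simple and simply connected and has a fixed point, then the target is the group itself with its Cartan 3-form (Cor.\ \ref{cor:fixed}).

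\subsubsection*{Higher degrees}
In Sec.\ \ref{sec:higher} we show that for forms of degree greater than 3, nondegeneracy forces all isotropy algebras to be abelian. Thus roots appear only in degree 3.

\subsubsection*{Comparisons with other work}
The local theory and the convexity statement are essentially due to Zung \cite{Zung}, and our gluing method is modelled on Knop's \cite{Knop1}. We give details in Sec.\ \ref{sec:others}, and list what is left open in Sec.\ \ref{sec:end}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Groupoids and stacks}
Lie groupoids are Hausdorff and second countable. Given a proper Lie groupoid $\cG\rightrightarrows X$, we write $\cX$ for the stack it presents and $|\cX|$ for its orbit space. We call $\cX$ compact or connected if $|\cX|$ is. An open set $V\subseteq|\cX|$ determines an open substack $\cX_V$, presented by a groupoid $\cG_V$. The quotient stack of a $G$-manifold is $X\sq G$, and $BG=\mathrm{pt}\sq G$.

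At $p\in X$ we have the compact isotropy group $\cG_p$, its Lie algebra $\g_p$, and the normal space $N_p$ to the orbit. By the linearization theorem \cite{Zung,CS}, a neighborhood of $p$ in $\cX$ is equivalent to $U\sq\cG_p$, where $U\subseteq N_p$ is an invariant ball. In particular $|\cX|$ has partitions of unity by smooth invariant functions.

A covering of $\cX$ is a covering of $X$ with an action of $\cG$. Coverings are classified by $\pi_1(\cX)$, the fundamental group of the classifying space. If $G$ is connected and $X$ is simply connected, then $X\sq G$ is simply connected.

\subsection{Closed forms}
Let $\partial$ be the simplicial differential on the Bott--Shulman--Stasheff complex of $\cG$ \cite{BSS}. By a \textbf{cocycle} we mean a pair $\Omega=(\omega,\varpi)\in\Omega^3(X)\times\Omega^2(\cG)$ such that
\[
d\omega=0,\qquad d\varpi=\partial\omega,\qquad \partial\varpi=0.
\]
Two cocycles are \textbf{gauge equivalent} if they differ by $D\sigma=(d\sigma,\partial\sigma)$ for some $\sigma\in\Omega^2(X)$. The gauge classes are the third cohomology of the subcomplex of forms of degree at least $2$. The $\partial$-cohomology in each form degree is Morita invariant \cite{Beh}, so gauge classes depend only on $\cX$ and pull back along maps of stacks.

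A form $\sigma$ on $X$ is basic if $\partial\sigma=0$. Basic $q$-forms make up a fine sheaf $\cB^q$ on $|\cX|$. Scaling in the balls $U$ shows that $\cB^\bullet$ is a resolution of $\R$. Hence the sheaf of closed basic 2-forms satisfies
\begin{equation}\label{eq:basic}
H^q(V,\cB^2_{\cl})\cong H^{q+2}(V,\R)\qquad(q\geq1).
\end{equation}

\begin{lemma}\label{lem:forms}
Suppose $H^3(V,\R)=0$. If two cocycles on $\cG_V$ are gauge equivalent near every point of $V$, then they are gauge equivalent.
\end{lemma}
\begin{proof}
The local 2-forms $\sigma$ relating them form a torsor over $\cB^2_{\cl}$, which is trivial by \eqref{eq:basic}.
\end{proof}

\subsection{Compact Lie groups}
For a torus $T$ we put $\Lambda=\ker(\exp\colon\ft\to T)$. Roots lie in $\Lambda^*$ and coroots in $\Lambda$. Let $H$ be compact and connected, with maximal torus $T$ and simple roots $\alpha_i$. We view $\ft^*$ as the $T$-fixed part of $\h^*$. The closed chamber
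\[
C=\{\xi\in\ft^*: \pair{\xi}{\alpha_i^\vee}\geq0\text{ for all }i\}
\]
meets each coadjoint orbit once. We denote its interior by $C^\circ$.

We use two standard facts. The simple roots and coroots determine $H$ up to an isomorphism which is the identity on $T$. An automorphism of $H$ which is the identity on $T$ is conjugation by an element of $T$.

\section{Nondegenerate moment maps}\label{sec:nondeg}

Let $\Omega=(\omega,\varpi)$ be a cocycle. Both $\g_p$ and $T_pX$ are subspaces of the tangent space of $\cG$ at the unit $1_p$, and $(x,w)\mapsto\varpi(x,w)$ induces the \textbf{isotropy pairing}
\[
\g_p\times N_p\to\R .
\]
It is invariant under $\cG$, under gauge equivalence and under Morita equivalence. It is perfect at every point if and only if $(\cG,\varpi,\omega)$ is a quasi-symplectic groupoid. For these facts see \cite{BCWZ,Xu,dHO}.

\begin{defi}
A cocycle is \textbf{nondegenerate} if its isotropy pairing is perfect at every point. A \textbf{moment stack} is a connected stack, presented by a proper Lie groupoid, together with a gauge class of nondegenerate cocycles. An \textbf{equivalence} of moment stacks is an equivalence of stacks which matches these classes.
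\end{defi}

Moment stacks are also known as proper 1-shifted symplectic stacks. Equivalence is Morita equivalence in the sense of \cite{Xu}.

\subsection{Cocycles from homotopy moment maps}
Let a compact group $G$ act on a connected manifold $X$ and preserve a closed 3-form $\omega$. We use the fundamental vector fields $v_x$ of \cite{CFRZ}. A \textbf{1-step extension} of $\omega$ is an equivariant linear map $\mu\colon\g\to\Omega^1(X)$ with
\[
d\mu(x)=-\iota_{v_x}\omega,\qquad \iota_{v_x}\mu(x)=0 .
\]
It gives the homotopy moment map $f_1=\mu$, $f_2(x,y)=\iota_{v_x}\mu(y)$. Let $\varpi$ be the left-invariant 2-form on $G\times X$ which is given along $\{1\}\times X$ by
\[
\varpi\bigl((x,u),(y,w)\bigr)=f_1(x)(w)-f_1(y)(u)+f_2(x,y).
\]
The moment map equations say that $d\varpi=\partial\omega$ \cite[Sec.\ 6]{CFRZ}. Equivariance and the identity $\iota_{v_x}\mu(x)=0$ give $\partial\varpi=0$ \cite{BCWZ}. The isotropy pairing is $\mu(x)(w)$. If it is perfect, we call the moment map \textbf{nondegenerate}, and then $X\sq G$ is a moment stack.

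\begin{ep}\label{ep:linear}
For a compact group $H$, take $X=\h^*$, $\omega=0$ and $\mu(x)=d\pair{\xi}{x}$. This moment map is nondegenerate. Its cocycle is
\[
\Omega_{\mathrm{can}}=\bigl(0,-d\pair{\xi}{\theta}\bigr),
\]
where $\theta$ is the left-invariant Maurer--Cartan form.
\end{ep}

\subsection{The local normal form}
The next result is due to Zung \cite{Zung}. We include a short proof.

\begin{prop}\label{prop:local}
Near a point with isotropy group $H$, a moment stack is equivalent to $(U\sq H,\Omega_{\mathrm{can}})$ for an invariant ball $U\subseteq\h^*$ about $0$.
\end{prop}
\begin{proof}
We may assume $\cG=H\ltimes U$, with $U$ a ball in the normal representation. The full Bott--Shulman--Stasheff complex has third cohomology $H^3(BH,\R)=0$. So $\Omega$ is the coboundary of a triple $(\sigma,\tau,g)$, consisting of a 2-form on $U$, a 1-form on $\cG$ and a function on composable pairs. Here $\partial g=0$, and averaging over $H$ shows that $g$ is $\partial$-exact. We may therefore assume $g=0$, and then $\partial\tau=0$.

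Let $s$ and $t$ be the projection and the action map $H\times U\to U$. Let $c_h$ be the restriction of $\tau$ to $\{h\}\times U$. The equation $\partial\tau=0$ gives $L_h^*\tau=\tau+t^*c_h$. If $c$ is the average of the $c_h$, then $\tau+t^*c-s^*c$ is left-invariant. After changing $\sigma$, we may thus assume that $\tau$ is left-invariant.

Since $\partial\tau=0$, the form $\tau$ pulls back to zero on $\{1\}\times U$. So $\tau=\pair{\Phi}{\theta}$ for a map $\Phi\colon U\to\h^*$, and $\partial\tau=0$ says that $\Phi$ is equivariant. Hence $\Omega$ is gauge equivalent to $(0,-d\pair{\Phi}{\theta})$.

The vector $\Phi(0)$ is $H$-invariant, so subtracting it from $\Phi$ does not change this cocycle. The isotropy pairing at $0$ is $d\Phi_0$, which is invertible. We shrink $U$ and use $\Phi$ as a coordinate.
\end{proof}

\section{Root polyhedra}\label{sec:root}

A facet of a convex set with nonempty interior is a face of codimension one. Our convex sets need not be closed.

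\begin{defi}
A \textbf{root polyhedron} consists of a torus $T$, a convex set $\Delta\subseteq\ft^*$ with nonempty interior, and a pair $(\alpha_i,\alpha_i^\vee)\in\Lambda^*\times\Lambda$ for each facet $\Delta_i$. For each $\xi\in\Delta$ we require:
\begin{enumerate}
\item the pairs attached to the facets through $\xi$ are the simple roots and coroots of a compact connected Lie group $H_\xi$ with maximal torus $T$;
\item near $\xi$, the set $\Delta$ coincides with $\xi+C$, where $C$ is the closed chamber of $H_\xi$.
\end{enumerate}
An isomorphism is an isomorphism of tori which matches the convex sets, up to translation, and their labels.
\end{defi}

A nonempty convex relatively open subset of $\Delta$ is again a root polyhedron. We write $s_i$ for the linear reflection $\xi\mapsto\xi-\pair{\xi}{\alpha_i^\vee}\alpha_i$.

The \textbf{model at} $\xi$ is $(U\sq H_\xi,\Omega_{\mathrm{can}})$ for a small ball $U\subseteq\h_\xi^*$. We identify its orbit space with $\xi+(C\cap U)\subseteq\Delta$. Its isotropy group at a point of $C^\circ$ is $T$.

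\begin{defi}
A \textbf{realization} of a root polyhedron is a moment stack $\cX$ with a homeomorphism $|\cX|\to\Delta$ and an invariant identification of the isotropy groups over the interior of $\Delta$ with $T$. Near each $\xi\in\Delta$, it is required to be equivalent to the model at $\xi$, compatibly with these data.
\end{defi}

\subsection{The developing map}
Call a point of a moment stack \textbf{regular} if its isotropy algebra is abelian. In the charts of Prop.\ \ref{prop:local}, the other points form a finite union of submanifolds of codimension at least $3$. Coverings extend uniquely across such a set. So the regular part $\cX_{\reg}$ is connected, and $\pi_1(\cX_{\reg})=\pi_1(\cX)$.

\begin{prop}\label{prop:dev}
Let $\cX$ be a simply connected moment stack. Then the identity components of the isotropy groups on $\cX_{\reg}$ can be identified, continuously and invariantly, with a single torus $T$. There is a continuous map $\Psi\colon|\cX|\to\ft^*$, unique up to translation, whose derivative on $\cX_{\reg}$ is the isotropy pairing. In a chart $U\sq H$, the orbit space is $C\cap U$ and $\Psi$ is a translation.
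\end{prop}
\begin{proof}
Consider a chart $U\sq H$, where $H$ may be disconnected. Choose a maximal torus $T_H$ and a chamber $C$, and let $N\subseteq H$ be the subgroup preserving both. Then $N/T_H\cong\pi_0(H)$. The orbit space of the chart is $(C\cap U)/N$, and its regular part is the stack $(C^\circ\cap U)\sq N$.

It follows that the lattices of the isotropy tori form a local system on $\cX_{\reg}$. It is trivial because $\cX_{\reg}$ is simply connected, and this gives $T$. Invariance of the trivialization forces $N$ to act trivially on $T_H$, and hence on $C$.

The isotropy pairing is now a basic $\ft^*$-valued 1-form on $\cX_{\reg}$. On $C^\circ\cap U$ it equals $d\xi$. It is therefore closed, and so it is $d\Psi$ for an invariant function $\Psi$. In each chart $\Psi$ is a translation, so it extends continuously to $|\cX|$.
\end{proof}

\begin{defi}
A moment stack is \textbf{convex} if it is simply connected and $\Psi$ is a homeomorphism onto a convex set.
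\end{defi}

\begin{prop}\label{prop:real}
A moment stack is convex if and only if it admits the structure of a realization of a root polyhedron. The root polyhedron is then unique up to isomorphism.
\end{prop}
\begin{proof}
Suppose that a stack over a convex open set is locally of the form $V\times BN$. Its coverings over a small convex $V$ are the $\pi_0(N)$-sets, and restriction to a smaller convex set is an equivalence. As the base is contractible, the fundamental group of the stack is $\pi_0(N)$.

Let $\cX$ be convex, with image $\Delta$. The preceding remark applies to $\cX_{\reg}$, which lies over the interior of $\Delta$. So in every chart $\pi_0(H)=\pi_0(N)$ is trivial. The simple roots and coroots of $H$ label the facets of $\Delta$ which meet the chart. These labels are locally constant along each facet, hence constant. Thus $\cX$ is a realization.

Conversely, the remark with $N=T$ shows that a realization is simply connected. The models show that its map to $\Delta$ is $\Psi$, and that the labels are the roots and coroots of the isotropy groups.
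\end{proof}

\subsection{Convexity}
Suppose $\cX=X\sq G$ is simply connected, with $G$ compact. An invariant inner product on $\g$ restricts to each $\g_p$. Nearby regular isotropy algebras are conjugate by elements close to $1$, and this conjugation preserves both lattices and inner products. So we obtain an inner product on $\ft$. If $\cX$ is convex, then each $s_i$ is induced by an element of $G$, and so
\begin{equation}\label{eq:orth}
\text{the reflections $s_i$ preserve an inner product.}
\end{equation}

\begin{prop}\label{prop:convex}
\mbox{}
\begin{enumerate}
\item A compact simply connected moment stack is convex.
\item Let $X\sq G$ be a moment stack, with $G$ compact and $X$ closed. Then its universal cover is convex, has closed image $\Delta$, and satisfies \eqref{eq:orth}.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\cX$ be the simply connected stack in question. Choose an inner product on $\ft^*$ and use $\Psi$ to measure lengths of paths in $|\cX|$. This makes $|\cX|$ a locally compact length space, locally isometric to a convex set.

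Suppose it is complete. Then any two points are joined by a shortest path, and $\Psi$ maps this path to a straight segment of the same length. Hence $\Psi$ is an isometry onto a closed convex set.

Completeness is clear in (1). In (2) we have $\cX=X'\sq G$ for an equivariant covering $X'\to X$, and we use the inner product constructed above. The deck group acts on $|\cX|$ by isometries, with compact quotient $X/G$. This implies completeness.
\end{proof}

\section{Classification}\label{sec:class}

\begin{thm}\label{thm:class}
Every root polyhedron has a realization, and any two realizations are equivalent. Hence equivalence classes of convex moment stacks correspond bijectively to isomorphism classes of root polyhedra.
\end{thm}

We first glue the underlying stacks and then the cocycles. An equivalence between the underlying stacks of two realizations is called \textbf{admissible} if it commutes with the maps to $\Delta$ and induces the identity of $T$ over the interior. No condition is placed on the cocycles.

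\subsection{Local rigidity}

\begin{lemma}\label{lem:rigid}
An admissible self-equivalence of the model at $\xi$ is isomorphic to the identity near $\xi$.
\end{lemma}
\begin{proof}
Put $H=H_\xi$. A map $U\sq H\to U\sq H$ is an $H$-equivariant principal $H$-bundle over $U$ with a suitable map to $U$. By the slice theorem, this bundle has a section near $0$ which is equivariant for a homomorphism $\phi\colon H\to H$. After shrinking, our equivalence is therefore given by an automorphism $\phi$ and a $\phi$-equivariant diffeomorphism $f$ fixing $0$.

For $h\in H$, replacing $(\phi,f)$ by $(\Ad_h\circ\phi,h\circ f)$ gives an isomorphic map of stacks. So we may assume that $\phi(T)=T$. Then $f$ preserves $\ft^*$ and the regular points, and we may assume further that it maps $C^\circ$ to $C^\circ$.

Admissibility now says that $f$ is the identity on $C\cap U$ and that $\phi$ is the identity on $T$. Hence $\phi$ is conjugation by an element of $T$, and we may assume $\phi=\mathrm{id}$. Then $f$ is equivariant and fixes a point of every orbit, so $f=\mathrm{id}$.
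\end{proof}

\subsection{The central sheaf}
For a realization $\cX$, let $\cZ$ be the sheaf on $\Delta$ of automorphisms of the identity map of $\cX$. In a model, a section is a smooth map $c\colon U\to H$ with
\[
c(\eta)\in H_\eta,\qquad c(h\eta)=h\,c(\eta)\,h^{-1},
\]
where $H_\eta$ is the stabilizer of $\eta$.

Such a $c$ is determined by its values on $C$. There $c(\eta)$ is central in $H_\eta\supseteq T$. So $c(\eta)$ lies in $T$, and it is killed by the root $\alpha_i$ if $\eta$ lies on the $i$-th wall. Thus $\cZ$ is a subsheaf of the continuous $T$-valued functions on $\Delta$. In particular it is abelian. Admissible equivalences preserve this description, so $\cZ$ depends only on the root polyhedron.

\begin{lemma}\label{lem:vanish}
If $V\subseteq\Delta$ is convex and relatively open, then $H^q(V,\cZ)=0$ for all $q\geq1$.
\end{lemma}
\begin{proof}
We may assume $V=\Delta$. Let $\widetilde\cZ$ be the sheaf of continuous $\ft$-valued functions $a$ such that $\exp a$ is a section of $\cZ$. We have an exact sequence
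\[
0\to\Lambda\to\widetilde\cZ\to\cZ\to0 .
\]
Since $\Delta$ is contractible, it suffices to show that $\widetilde\cZ$ is acyclic.

On the facet $\Delta_i$ the function $\pair{\alpha_i}{a}$ is an integer. Let $\Z_{\Delta_i}$ be the constant sheaf on $\Delta_i$, extended by zero. We claim that we obtain an exact sequence
\begin{equation}\label{eq:walls}
0\to\cA\to\widetilde\cZ\to\bigoplus_i\Z_{\Delta_i}\to0
\end{equation}
in which $\cA$ is fine. The facets are convex and form a locally finite family, so the last sheaf is acyclic. The claim thus proves the lemma.

We work in the model at $\xi$. The simple roots of $H=H_\xi$ are linearly independent, so some constant $a\in\ft$ takes any prescribed integer values on them. Then $\exp a$ is central in $H$, so $a$ is a section of $\widetilde\cZ$. This proves surjectivity in \eqref{eq:walls}.

Now let $a$ be a germ in the kernel $\cA$, and let $c\colon U\to H$ correspond to $\exp a$. The vector $a_0=a(\xi)$ is killed by all the roots of $H$, so it is central in $\h$. The map $c\exp(-a_0)$ equals $1$ at the origin. Taking its logarithm and adding $a_0$, we see that $a$ is the restriction to $C$ of a smooth equivariant map $b\colon U\to\h$ with $b(\eta)\in\h_\eta$.

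Conversely, for any such $b$ the vector $b(\eta)$ is central in $\h_\eta$, so $b$ restricts to a section of $\cA$. The maps $b$ form a module over the smooth invariant functions. Hence $\cA$ is fine.
\end{proof}

\subsection{Proof of Thm.\ \ref{thm:class}}

\subsubsection*{Uniqueness}
Let $\cX$ and $\cX'$ be two realizations. The admissible equivalences $\cX_V\to\cX'_V$, for $V\subseteq\Delta$ open, form a stack of groupoids on $\Delta$. It is locally nonempty by the definition of a realization. Any two objects are locally isomorphic by Lemma \ref{lem:rigid}, and the automorphism sheaf of each object is $\cZ$. So it is a gerbe with abelian band $\cZ$.

Such a gerbe has a global object if its class in $H^2(\Delta,\cZ)$ vanishes, and the isomorphism classes of global objects then form a torsor over $H^1(\Delta,\cZ)$ \cite{Gir}. By Lemma \ref{lem:vanish}, there is an admissible equivalence $F\colon\cX\to\cX'$, and it is unique up to isomorphism.

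Near any $\xi$, identify both $\cX$ and $\cX'$ with the model at $\xi$. Then $F$ is locally isomorphic to the identity, by Lemma \ref{lem:rigid}. Hence $F^*\Omega'$ and $\Omega$ are locally gauge equivalent. By Lemma \ref{lem:forms} they are gauge equivalent.

\subsubsection*{Existence}
Choose a countable locally finite cover of $\Delta$ by convex relatively open sets $V_a$, each contained in the orbit space of a model. Let $\cX_a$ be the restriction of that model to $V_a$. A model is a convex moment stack whose isotropy groups are the Levi subgroups given by the walls. So by Prop.\ \ref{prop:real}, $\cX_a$ is a realization of $V_a$.

All intersections of the $V_a$ are convex. By the uniqueness part, there are admissible equivalences $F_{ab}\colon\cX_b\to\cX_a$ over the double intersections, and isomorphisms $F_{ab}F_{bc}\Rightarrow F_{ac}$ over the triple ones. Over a quadruple intersection, the two resulting isomorphisms $F_{ab}F_{bc}F_{cd}\Rightarrow F_{ad}$ differ by a section of $\cZ$. These sections form a \v Cech 3-cocycle, which changes by a coboundary when the isomorphisms are changed \cite{Breen}.

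By Lemma \ref{lem:vanish}, the cover is acyclic and $H^3(\Delta,\cZ)=0$. So we can choose the isomorphisms coherently, and the $\cX_a$ glue to a differentiable stack $\cX$ with orbit space $\Delta$. The union of their atlases presents $\cX$ by a groupoid $\cG$. It is Hausdorff and proper, since this can be checked over each $V_a$.

Represent the class on $\cX_a$ by a cocycle $\Omega_a$ on $\cG_{V_a}$. By the uniqueness part, $\Omega_b-\Omega_a=D\sigma_{ab}$ on the overlaps. The forms $\sigma_{ab}+\sigma_{bc}-\sigma_{ac}$ give a \v Cech 2-cocycle in $\cB^2_{\cl}$. By \eqref{eq:basic}, we can correct the $\sigma_{ab}$ so that it vanishes.

An invariant partition of unity now gives 2-forms $\sigma_a$ with $\sigma_{ab}=\sigma_b-\sigma_a$. The cocycles $\Omega_a-D\sigma_a$ agree on overlaps, and they make $\cX$ a realization. The last statement of the theorem follows from Prop.\ \ref{prop:real}.\qed

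\section{Examples}\label{sec:ex}

For a compact connected group $K$, the moment stack $\fk^*\sq K$ of Ex.\ \ref{ep:linear} realizes the Weyl chamber of $K$. Products of moment stacks realize products of root polyhedra.

\subsection{Twisted conjugation}\label{sec:twisted}
Let $H$ be compact, simple and simply connected, with an invariant inner product $B$ and a diagram automorphism $\kappa$ of order $r\in\{1,2,3\}$. Let $H$ act by conjugation on the component $H\kappa$ of $H\rtimes\langle\kappa\rangle$. As in \cite[Sec.\ 8.2]{CFRZ}, we have the 1-step extension
\[
\omega=\tfrac1{12}B(\theta_L,[\theta_L,\theta_L]),\qquad \mu(x)=\tfrac12B(\theta_L+\theta_R,x).
\]
At $g\in H\kappa$, the form $\theta_L$ identifies the tangent space of the orbit with $\h_g^\perp$. For $x\in\h_g$ we have $\mu(x)=B(\theta_L,x)$. So $H\kappa\sq H$ is a compact simply connected moment stack.

\begin{prop}\label{prop:twisted}
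Let $H$ have type $X_N$. The root polyhedron of $H\kappa\sq H$ is a simplex whose labels have the affine Cartan matrix of type $X_N^{(r)}$. Its lattice $\Lambda$ is spanned by the $\alpha_i^\vee$. Rescaling $B$ rescales the simplex by the same factor.
\end{prop}
\begin{proof}
Let $T$ be the fixed subgroup of $\kappa$ in the standard maximal torus of $H$. It is a torus, and its lattice is spanned by the sums of simple coroots over the orbits of $\kappa$.

Decompose $\h\otimes\mathbb C$ into spaces on which $\ft$ has weight $\beta$ and $\kappa$ has eigenvalue $e^{2\pi\sqrt{-1}j/r}$. For $\beta\neq0$, the affine functions $\beta+j/r+m$ on $\ft$, with $m\in\Z$, are the real roots of the affine algebra $X_N^{(r)}$ \cite[Thms.\ 7.4 and 8.3]{Kac}. For $x\in\ft$, the isotropy algebra of $\exp(x)\kappa$ has Cartan subalgebra $\ft$. Its roots are the linear parts of the real roots which vanish at $x$.

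Along $x\mapsto\exp(x)\kappa$ we have $\theta_L=dx$. Hence on the fundamental alcove $\Psi$ is the map $x\mapsto B(x,\cdot)$. The image of the closed alcove is a simplex in $\Delta$. Its boundary consists of points which are not regular, and so lies in the boundary of $\Delta$. By convexity this simplex is $\Delta$. Its labels are the linear parts of the simple affine roots.

The span of the $\alpha_i^\vee$ is invariant under the $s_i$, so it contains the coroots of all real roots. If an orbit of $\kappa$ consists of orthogonal simple roots, the sum of their coroots is a coroot of $H^\kappa$. Otherwise the orbit consists of two adjacent roots $\gamma$ and $\gamma'$, and $\gamma^\vee+\gamma'^\vee$ is the coroot of a real root whose linear part is the restriction of $\gamma+\gamma'$. So the $\alpha_i^\vee$ span $\Lambda$.
\end{proof}

Every indecomposable generalized Cartan matrix of affine type is one of the $X_N^{(r)}$ \cite[Thm.\ 4.8]{Kac}.

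\subsection{New moment stacks}

\begin{ep}[Generalized Cartan matrices]
Let $A$ be a generalized Cartan matrix. Choose a lattice $\Lambda$, linearly independent vectors $\alpha_i^\vee\in\Lambda$, and $\alpha_j\in\Lambda^*$ with $\pair{\alpha_j}{\alpha_i^\vee}=A_{ij}$. Let $\Delta$ consist of those $\xi\in\ft^*$ such that all $\pair{\xi}{\alpha_i^\vee}$ are nonnegative and the indices where they vanish form a subdiagram of finite type.

This is a root polyhedron, so Thm.\ \ref{thm:class} gives a moment stack. If $A$ is not of finite type, then the $s_i$ generate an infinite group of automorphisms of $\Lambda^*$. By \eqref{eq:orth}, this stack is not equivalent to $X\sq G$ for any compact group $G$.
\end{ep}

\begin{ep}[A sheared strip]\label{ep:strip}
Take $\Lambda=\Z^2$ and $\Delta=[0,1]\times\R$, with labels
\[
\alpha_0=(2,0),\quad\alpha_0^\vee=(1,0),\qquad\alpha_1=(-2,1),\quad\alpha_1^\vee=(-1,0).
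\]
Here $s_0s_1$ is a nontrivial shear. Translation by $(0,1)$ preserves this root polyhedron, so by Thm.\ \ref{thm:class} it lifts to an equivalence of the realization. Use this to glue the two ends of the part over $[0,1]\times(-\tfrac14,\tfrac54)$. We obtain a compact moment stack with fundamental group $\Z$, whose universal cover violates \eqref{eq:orth}.
\end{ep}

\section{The compact case}\label{sec:compact}

Let $H$ be a product of simple simply connected compact groups, each with a diagram automorphism and an invariant inner product. Write $\kappa$ for the product of the automorphisms. Let $K$ be compact and connected, and let $Z$ be a finite central subgroup of $K\times H$ whose projection to $H$ is fixed pointwise by $\kappa$. Then $Z$ acts trivially on $\fk^*\times H\kappa$, and we get a moment stack
\begin{equation}\label{eq:standard}
(\fk^*\times H\kappa)\sq\bigl((K\times H)/Z\bigr).
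\end{equation}

\begin{thm}\label{thm:compact}
Let $\cX$ be a moment stack, and assume one of the following:
\begin{enumerate}
\item[(a)] $\cX$ is compact and has finite fundamental group;
\item[(b)] $\cX=X\sq G$, where $G$ is a compact Lie group and $X$ is a closed manifold.
\end{enumerate}
Then the universal cover of $\cX$ is equivalent to a stack of the form \eqref{eq:standard}. In case \textup{(a)} the group $K$ is trivial.

Compact simply connected moment stacks correspond bijectively, up to equivalence, to isomorphism classes of the following data:
\begin{enumerate}
\item a generalized Cartan matrix all of whose components are of affine type;
\item a positive real number, the level, for each component;
\item a lattice $\Lambda$ in the finite part $\ft$ of the Cartan subalgebra, which contains the $\alpha_i^\vee$ and on which the $\alpha_i$ take integer values.
\end{enumerate}
\end{thm}

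The definition of a root polyhedron only constrains facets which meet. We first show that, when $\Delta$ is closed, it also constrains those which do not.

\begin{lemma}\label{lem:gcm}
If $\Delta$ is closed, then $A_{ij}=\pair{\alpha_j}{\alpha_i^\vee}$ is a generalized Cartan matrix.
\end{lemma}
\begin{proof}
The entries are integers and $A_{ii}=2$. Let $a_i$ be the affine function with linear part $\alpha_i^\vee$ which vanishes on $\Delta_i$. Let $r_i(\xi)=\xi-a_i(\xi)\alpha_i$ be the reflection in this facet. Then
\[
a_j\circ r_i=a_j-A_{ji}\,a_i .
\]

Consider the closed connected set $E=\Delta\cup r_i\Delta$. If $\xi\in\Delta_i$, then $A_{ji}\leq0$ for the other facets $\Delta_j$ through $\xi$. So near $\xi$ the set $E$ is defined by the inequalities $a_j\geq0$ and $a_j\circ r_i\geq0$ for these $j$. Hence $E$ is locally convex at $\xi$, as it clearly is at its other points. By the shortest path argument of Prop.\ \ref{prop:convex}, $E$ is convex.

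Now let $j\neq i$ be arbitrary, and pick $\xi$ in the relative interior of $\Delta_j$. Then $a_i(\xi)>0$, and near $\xi$ the set $E$ is the half-space $a_j\geq0$. By convexity $a_j\geq0$ on all of $E$. Therefore
\[
0\leq a_j(r_i\xi)=-A_{ji}\,a_i(\xi),
\]
and $A_{ji}\leq0$.

If $A_{ji}=0$, then the midpoint of $\xi$ and $r_i\xi$ lies in $\Delta_i\cap\Delta_j$. So $\alpha_i$ and $\alpha_j$ are simple roots of one compact group, and $A_{ij}=0$ as well.
\end{proof}

\begin{proof}[Proof of Thm.\ \ref{thm:compact}]
By Props.\ \ref{prop:real} and \ref{prop:convex}, the universal cover realizes a root polyhedron with $\Delta$ closed. Let $A$ be its Cartan matrix.

\emph{Step 1: the type of $A$.} We claim that $A$ has finitely many rows, that each component $J$ is of finite or affine type, and that for affine $J$ the null vectors give actual relations
\begin{equation}\label{eq:rel}
\sum_{i\in J}m_i\alpha_i^\vee=0,\qquad\sum_{i\in J}n_i\alpha_i=0 .
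\end{equation}
Here the $m_i$ are coprime positive integers, and so are the $n_i$.

In case (a), $\Delta$ is a polytope. So its inward normals $\alpha_i^\vee$ satisfy a linear relation with positive coefficients. Each component of $A$ then has a positive null vector, and is of affine type \cite[Cor.\ 4.3]{Kac}. The facets through a vertex give an invertible submatrix of size $\dim\ft$. Hence the $\alpha_i$ span $\ft^*$ and the $\alpha_i^\vee$ span $\ft$, which gives \eqref{eq:rel}.

In case (b), \eqref{eq:orth} shows that $A$ is the Gram matrix of the $\alpha_i$, up to positive factors on the rows. Nonzero vectors with pairwise nonpositive inner products are finite in number. A Gram matrix is positive semidefinite, and its null vectors are relations among the vectors. The claim follows from \cite[Prop.\ 4.7]{Kac}.

\emph{Step 2: the shape of $\Delta$.} Let $\ft_J$ be the span of the coroots in $J$, and let $\fs=\bigcap_i\ker\alpha_i$. By Step 1, $\ft_J$ is paired perfectly with the span of the roots in $J$. Hence
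\[
\ft=\fs\oplus\bigoplus_J\ft_J,\qquad\Delta=\fs^*\times\prod_J\Delta_J ,
\]
where $\Delta_J\subseteq\ft_J^*$ is defined by $a_i\geq0$ for $i\in J$. The space $\ft_J$, with its roots and coroots, is determined by the matrix of $J$.

If $J$ is of finite type, then $\Delta_J$ is a translated Weyl chamber. If $J$ is affine, then by \eqref{eq:rel} the function $\sum_{i\in J}m_ia_i$ is a constant $k_J>0$. In this case $\Delta_J$ is a simplex, determined up to translation by the level $k_J$. In case (a), $\fs=0$ and all components are affine.

\emph{Step 3: a standard realization.} Let $K$ be the product of the torus $\fs/(\Lambda\cap\fs)$ and the simply connected groups belonging to the components of finite type. For each affine component, choose a group and a diagram automorphism of that type, and scale the inner product so that the level is $k_J$. This defines $H$ and $\kappa$.

By Prop.\ \ref{prop:twisted}, the stack $(\fk^*\times H\kappa)\sq(K\times H)$ has the same convex set and labels as ours. Its lattice is
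\[
\Lambda'=(\Lambda\cap\fs)\oplus\sum_i\Z\alpha_i^\vee ,
\]
which has finite index in $\Lambda$.

Put $Z=\Lambda/\Lambda'\subseteq\ft/\Lambda'\subseteq K\times H^\kappa$. The weights of $\ft$ on $\fk\oplus\h$ are integer combinations of the $\alpha_i$, so they are integral on $\Lambda$. Hence $Z$ is central. Dividing the group by $Z$ replaces $\Lambda'$ by $\Lambda$ and changes nothing else. So \eqref{eq:standard} realizes our root polyhedron, and Thm.\ \ref{thm:class} gives the equivalence.

Finally, Steps 1 and 2 show that a compact root polyhedron is determined by the data (1)--(3). Step 3 realizes any such data.
\end{proof}

\subsection{Hamiltonian spaces}
Let $(X,\omega,\mu)$ be a $G$-manifold with a nondegenerate moment map. Its Hamiltonian spaces \cite{Xu} are $G$-manifolds with an equivariant map to $X$ and a minimally degenerate invariant 2-form which trivializes the pullback of $\omega-\mu$. For $X=H\kappa$ they are the twisted quasi-Hamiltonian spaces.

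\begin{cor}\label{cor:qham}
Let $G$ be compact and connected, and let $X$ be closed and simply connected. Then there are $H$, $\kappa$ and $Z$ such that Hamiltonian spaces over $X$ are equivalent to $\kappa$-twisted quasi-Hamiltonian $H$-spaces on which $Z$ acts trivially. Corresponding spaces have isomorphic symplectic quotients.
\end{cor}
\begin{proof}
By Thm.\ \ref{thm:compact}, $X\sq G$ is equivalent to $H\kappa\sq(H/Z)$. Morita equivalent quasi-symplectic groupoids have equivalent categories of Hamiltonian spaces, with the same reductions \cite[Sec.\ 4]{Xu}.
\end{proof}

\begin{remark}\label{rem:quant}
The equivalence also matches equivariant gerbes and their twisted $K$-groups, since these depend only on the stack. Suppose that $G$ is simply connected and $X$ is 2-connected. Then $Z=\pi_2(X\sq G)$ is trivial. Freed, Hopkins and Teleman \cite{FHT} express the twisted $K$-theory of $H\kappa\sq H$ through positive energy representations of the twisted loop group. So the quantization of any such $X$ is governed by an affine Kac--Moody algebra, which can be read off from the homotopy moment map.
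\end{remark}

\subsection{Rigidity of the Cartan 3-form}

\begin{cor}\label{cor:fixed}
Let $G$ be compact, simple and simply connected. Let $X$ be a closed simply connected $G$-manifold with a nondegenerate moment map and a fixed point. Then $X$ is equivariantly diffeomorphic to $G$ with the conjugation action, in such a way that its cocycle is gauge equivalent to a nonzero multiple of that of the Cartan 3-form.
\end{cor}
\begin{proof}
The chart at the fixed point identifies $T$ with a maximal torus of $G$. It gives a vertex of $\Delta$ labelled by the simple roots $\alpha_1,\dots,\alpha_l$ of $G$. So $A$ is indecomposable, and there is exactly one further facet, with root $\alpha_0$.

The $T$-fixed regular points form a covering of the interior of $\Delta$. Take the sheet which enters the fixed point through the positive chamber. By Prop.\ \ref{prop:local}, it extends to a section $s\colon\Delta\to X$. The stabilizer of $s(\xi)$ is the connected subgroup $G_\xi\supseteq T$ whose simple roots label the facets through $\xi$. Near $s(\xi)$ we have $X\cong G\times_{G_\xi}U$ with the canonical cocycle, and $s$ corresponds to $C\cap U$.

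In particular $\alpha_0$ is a root of $G$, and $-\alpha_0$ is dominant by Lemma \ref{lem:gcm}. So $-\alpha_0$ is the highest root, or $G$ has two root lengths and it is the highest short root.

Suppose the second case occurs. Then $A$ is twisted, with $r>1$. Its real roots are $\beta+m\delta$ for $\beta$ short and $\beta+rm\delta$ for $\beta$ long, where $m\in\Z$ \cite[Prop.\ 6.3]{Kac}. Choose short roots $\beta$ and $\gamma$ whose sum is a long root. The real roots $\beta$ and $\gamma+\delta$ have a common zero, and no real root with linear part $\beta+\gamma$ vanishes there. Move this point into the closed alcove by the affine Weyl group. We find a subgroup $G_\xi\supseteq T$ with two roots whose sum is a root of $G$ but not of $G_\xi$. This is impossible.

Hence $\Delta$ is a multiple of the standard alcove. Give $G$ the multiple of the Cartan form which has the same root polyhedron, and let $s'$ be its section. The map $g\,s(\xi)\mapsto g\,s'(\xi)$ is a well-defined bijection $X\to G$. In the charts $G\times_{G_\xi}U$ it is the identity. So it is a diffeomorphism which matches the cocycles locally, and Lemma \ref{lem:forms} finishes the proof.
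\end{proof}

\section{Forms of higher degree}\label{sec:higher}

Let a compact group $G$ act on a connected manifold $X$, and let $\mu\colon\g\to\Omega^k(X)$ be a 1-step extension of a closed $(k+2)$-form. We have $\iota_{v_y}\mu(x)=-\iota_{v_x}\mu(y)$, so $\mu$ induces $G_p$-equivariant maps
\[
\g_p\to\textstyle\bigwedge^kN_p^* .
\]
Call $\mu$ nondegenerate if these maps are all isomorphisms. This holds if $x\mapsto v_x+\mu(x)$ embeds $\g\times X$ as a Lagrangian subbundle of $TX\oplus\bigwedge^kT^*X$, that is, as a higher Dirac structure in the sense of \cite{Zam}.

\begin{prop}
If $k\geq2$ and $\mu$ is nondegenerate, then every $\g_p$ is abelian.
\end{prop}
\begin{proof}
Put $d=\dim N_p$ and $\varphi(d)=d-\binom dk$. Then $\varphi(d)=\dim X-\dim G$ does not depend on $p$. Let $d_0\leq d$ be the codimension of a principal orbit. If $d=d_0$, then $\g_p$ acts trivially on $N_p$, and hence on itself.

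Suppose $d>d_0$. We have $\varphi(e)=e$ for $e<k$, while $\varphi(k)=k-1$ and $\varphi(k+1)=0$. Moreover $\varphi$ is strictly decreasing from $k$ on. So either $d=k$, or $d=k+1$ and $d_0=0$. In the first case $\dim\g_p=1$. In the second the action is transitive, which contradicts $d>0$.
\end{proof}

\section{Relation to other work}\label{sec:others}

\subsection{Proper quasi-symplectic groupoids}
Zung \cite{Zung} proved the local normal form, constructed the affine structure on the orbit space, and derived convexity theorems from it. Props.\ \ref{prop:local}, \ref{prop:dev} and \ref{prop:convex} are versions of his results.

Crainic, Fernandes and Mart\'inez Torres classified the regular case in terms of symplectic gerbes over integral affine orbifolds \cite{CFM2}. In the singular case they developed the structure of the leaf space and its Weyl group \cite{CFM3}. The new content here is the global existence and uniqueness statement of Thm.\ \ref{thm:class}, and the identification of all compact simply connected examples in Thm.\ \ref{thm:compact}.

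\subsection{Multiplicity free spaces}
The theorems of Delzant \cite{Del} and Knop \cite{Knop1,Knop2} classify Hamiltonian spaces over a fixed target, whereas we classify the targets. We have borrowed Knop's strategy, which is to organize local isomorphisms into a gerbe over a convex set and prove that its band is acyclic. His band consists of automorphisms which preserve the symplectic form. We treat the cocycle separately, and this leaves us with the simple resolution \eqref{eq:walls}.

\subsection{Reflection groups}
Lemma \ref{lem:gcm} is a standard kind of argument in Vinberg's theory of linear reflection groups \cite{Vin}.

\section{Concluding remarks}\label{sec:end}

Our results concern nondegenerate moment maps. They do not address reduction along the zero set of a general homotopy moment map, which is another question raised in \cite{CFRZ}. Two further problems seem natural.
\begin{itemize}
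\item We have not classified compact moment stacks with infinite fundamental group. Ex.\ \ref{ep:strip} shows that Thm.\ \ref{thm:compact} fails for them. Thm.\ \ref{thm:class} describes the universal cover whenever it is convex. Proving convexity in general would include the completeness of closed integral affine manifolds, a case of the Markus conjecture.
\item Remark \ref{rem:quant} identifies the quantization in the compact case. For a general root polyhedron, one expects twisted $K$-theory to be described by the integral points in the interior of $\Delta$. For Kac--Moody chambers this should be compared with Kitchloo's dominant $K$-theory \cite{Kit}.
\end{itemize}

\end{document}
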